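\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Kb}{\mathcal K}
\begin{document}

\begin{center}
{\bf Ground-State Energy of Interacting Electrons in Quantum Dots to Order $N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We consider $N$ electrons in a two-dimensional parabolic quantum dot with a perpendicular magnetic field. A closed-form lower bound to the ground-state energy is derived for every $N$ and every field. It is exact to leading order at large $N$. For fixed confinement and a cyclotron frequency at most of order $N^{1/6}$, we prove a sharper lower bound and an upper bound that differ by $o(N)$. They give the electrostatic, kinetic, exchange, screening, magnetic and correlation energies explicitly, with an error per electron that tends to zero.
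\end{quote}

\noindent PACS: 03.65.Db, 71.10.Ca, 73.21.La

\section*{I. Introduction}

A quantum dot (QD) holds a two-dimensional electron system in a potential that is usually modelled as parabolic. Diagonalization in a finite basis bounds its ground-state energy $E$ from above and is practical for a few electrons only.

Kim and Zubarev [1] extended the Hall--Post inequality [2] to this system and bounded $E$ from below by means of a two-body problem. (For refinements of the Hall--Post method, see Ref.~[3].) Their bound is within a few percent of $E$ in their examples with $N\le6$. For large $N$ at fixed confinement it recovers only about $71\%$ of $E$.

Lieb, Solovej and Yngvason [4] proved that magnetic Thomas--Fermi theory gives the leading term of $E$ at large $N$. Kunz and Rueedi [5] obtained corrections by a formal expansion, in zero field and with a confinement that grows with $N$. They found that correlations first enter at order $N$.

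The rigorous estimates of Bach and of Graf and Solovej [6] reach the exchange energy of Coulomb systems. Correlation energies have been established for homogeneous gases: on a torus in mean-field scaling [7,8], at low density [9], and recently at high density in three dimensions [10]. We know of no rigorous result of this accuracy for a QD.

Our main result, Eq.~(6), is an explicit formula for $E$ with error $o(N)$. It includes the correlation energy and the first dependence on the field. We also give a bound, Eq.~(5), that holds for all $N$ and all fields.

Section II derives Eq.~(5), and Section III proves Eq.~(6). Both are compared with Ref.~[1] in Section IV. Section V collects the conclusions.

\section*{II. Lower Bounds}

In units $\hbar=m^*=e^2/\epsilon=1$ the Hamiltonian is
\[
H=\sum_{i=1}^N\Big(\tfrac12p_{A,i}^2+\alpha Bs_{z,i}+\tfrac12\omega^2|x_i|^2\Big)+\sum_{i<j}\frac1{|x_i-x_j|}.\tag{1}
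\]
Here $p_A=-i\nabla+A$, $B=\operatorname{curl}A\ge0$ is the cyclotron frequency, $s_z=\pm\frac12$, and $\alpha=|g^*|m^*/2m_e$. We assume $0\le\alpha\le1$; for GaAs, $\alpha\approx0.015$. The energy $E$ is the minimum over all spin states.

We apply the ion-sphere argument of Lieb and Narnhofer [11] to a spheroidal background. For $N\ge2$, spread a charge $N$ uniformly over a spheroid with semi-axes $a,a,c$, where $a=c\sqrt N$. Its potential at height $z$ above the point $x$ is [12]
\[
\frac{3N}4\int_0^\infty\!\Big(1-\frac{|x|^2}{a^2+s}-\frac{z^2}{c^2+s}\Big)_{\!+}\frac{ds}{(a^2+s)\sqrt{c^2+s}}\ \ge\ \phi_0-\tfrac12\omega_2^2|x|^2-\tfrac12\omega_3^2z^2.\tag{2}
\]
The right side results from omitting the positive part. With $\theta=\arctan\sqrt{N-1}$ and $\Theta=N\theta-\sqrt{N-1}$, integration gives
\[
\phi_0=\frac{3N\theta}{2c\sqrt{N-1}},\qquad \omega_2^2=\frac{3\Theta}{2c^3(N-1)^{3/2}},\qquad 2\omega_2^2+\omega_3^2=\frac3{c^3}.\tag{3}
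\]
The self-energy of the spheroid is $2N\phi_0/5$.

Center the spheroid at the center of mass $x_{\rm cm}$, and replace each electron by a uniform ball of radius $c$. By Newton's theorem no pair repulsion increases. Each ball has self-energy $3/(5c)$, and averaging over a ball lowers the right side of Eq.~(2) by $3/(10c)$. The balls together with the negatively charged spheroid have nonnegative Coulomb energy. Hence
\[
\sum_{i<j}\frac1{|x_i-x_j|}+\frac{\omega_2^2}2\sum_i|x_i-x_{\rm cm}|^2\ge\frac{3N\phi_0}5-\frac{9N}{10c}=\omega_2^{2/3}c_N,\tag{4}
\]
where
\[
c_N=\frac{9N}{10}\Big[\frac23\big(N\arctan\sqrt{N-1}-\sqrt{N-1}\big)^2\Big]^{1/3}.
\]

Choose $c$ so that $\omega_2^2=\omega^2-\omega_1^2$, with $0\le\omega_1<\omega$. What remains of $H$ describes free electrons whose relative motion has frequency $\omega_1$ and whose center of mass has frequency $\omega$. We obtain
\[
E\ge\Omega-\Omega_1+E_0(\omega_1)+(\omega^2-\omega_1^2)^{1/3}c_N.\tag{5}
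\]
Here $\Omega^2=\omega^2+B^2/4$ and $\Omega_1^2=\omega_1^2+B^2/4$. The quantity $E_0(\omega_1)$ is the sum of the $N$ lowest Fock--Darwin levels $(n_1+n_2+1)\Omega_1+(n_1-n_2\pm\alpha)B/2$. In particular $E_0(0)=N(1-\alpha)B/2$.

\section*{III. Large $N$ Limit}

\noindent{\bf Theorem.} {\it Fix $\omega>0$ and $b>0$, and put $R=(3\pi N/4\omega^2)^{1/3}$. As $N\to\infty$, uniformly for $0\le B\le bN^{1/6}$,}
\[
\begin{aligned}
E={}&\frac35\omega^2R^2N+\frac{9N^2}{16R^2}-\frac{8\sqrt3}{7\pi}\frac{N^{3/2}}R\\
&+\Big(\varepsilon_c-\frac{\pi^2+3}{12\pi^2}\,\omega^2\Big)N+\frac{2-3\alpha}{24}B^2R^2+o(N).
\end{aligned}\tag{6}
\]

The constant $\varepsilon_c$ is the second-order energy per electron of the uniform gas. With $\mathsf v_q=2\pi/|q|$,
\[
-n\varepsilon_c=\int\frac{dp\,dp'\,dq}{(2\pi)^6}\,\frac{2\mathsf v_q^2-\mathsf v_q\mathsf v_{p'-p-q}}{q\cdot(p-p'+q)},\tag{7}
\]
where $p,p'$ lie inside and $p+q,p'-q$ outside the circle of radius $\sqrt{2\pi n}$. This integral converges absolutely. Its value is known [13]: $\varepsilon_c=\ln2-1+\beta_D(2)-8\beta_D(4)/\pi^2\approx-0.19250$, with $\beta_D$ the Dirichlet beta function.

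After rescaling, the dot is a weakly coupled Fermi gas whose density is fixed by electrostatics. Subsections A--D construct a Fermi sea for it. Subsections E and F isolate and evaluate the second-order part of the interaction. The two bounds are assembled in G and H.

\subsection*{A. Scaling and electrostatics}

Take $\lambda=(2\omega^2R/\pi^2)^{-1/2}$, which is of order $N^{-1/6}$, as the unit of length and $\lambda^{-2}$ as the unit of energy. The interaction becomes $\lambda/|x_i-x_j|$, and the field becomes $\beta=\lambda^2B=O(\lambda)$. The one-body operator is $k+V$, with
\[
k=\tfrac12p_A^2+\alpha\beta s_z,\quad V=\frac{\pi^2\lambda|x|^2}{4L},\quad L=\frac R\lambda=\frac{\pi^2}{2\omega^2\lambda^3},\quad N=\frac{2\pi L^2}3.\tag{8}
\]
We call a quantity \emph{negligible} if it is $o(\lambda^2L^2)$. All estimates are uniform in $B$, so by continuity we may assume $\beta>0$. The sign $\lesssim$ means $\le$ up to a constant independent of $N$ and $B$. Auxiliary parameters are fixed before $N\to\infty$.

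Let $\sigma_1(x)=(1-|x|^2)_+^{1/2}$, $\sigma(x)=\sigma_1(x/L)$ and $D(\rho)=\frac12\iint\rho(x)\rho(y)/|x-y|$. The integral in Eq.~(2), taken at $c=0$, shows that $V+\lambda\sigma*|x|^{-1}$ equals a constant plus $Y(x)=\lambda LY_1(x/L)$. The function $Y_1$ vanishes on the unit disc. Outside, it is positive and increasing, and $Y_1\lesssim(|x|-1)^{3/2}$ near the edge. For $\int\rho=N$ it follows that
\[
\int V\rho+\lambda D(\rho)=E_{\rm cl}+\int Y\rho+\lambda D(\rho-\sigma),\qquad E_{\rm cl}=\int V\sigma+\lambda D(\sigma).\tag{9}
\]

We need the response of the disc to the potential $\pi\sigma_1$. Let $\mathsf P_m$ denote the Legendre polynomials. On the unit disc, the density $\mathsf P_{2m}(\sigma_1)/\sigma_1$ has the potential $\pi^2\mathsf P_{2m}(0)^2\mathsf P_{2m}(\sigma_1)$ [12]. The coefficient of $\mathsf P_{2m}(\sigma_1)$ in $\sigma_1$ is $-(4m+1)\mathsf P_{2m}(0)/[(2m-1)(2m+2)]$. Minimizing mode by mode over neutral charges $\delta$ on the disc gives
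\[
\kappa\equiv-\min_\delta\Big[D(\delta)+\pi\!\int\sigma_1\delta\Big]=\pi\sum_{m\ge1}\frac{4m+1}{(2m-1)^2(2m+2)^2}=\frac{\pi(\pi^2+3)}{36}.\tag{10}
\]
The norm dual to $D$ is
\[
\|\varphi\|_*^2=\sup_\delta\Big[-\int\varphi\delta-D(\delta)\Big]=\frac1{16\pi^3}\int|q||\hat\varphi(q)|^2dq .
\]
Let $-\varphi_*$ be the potential of the minimizer in Eq.~(10). Then $\varphi_*=\pi(\sigma_1-\frac12)$ on the disc and $\|\varphi_*\|_*^2=\kappa$.

Following Fefferman and de la Llave [14], we write
\[
\frac1{|x-y|}=\int_0^\infty\frac{dr}{r^4}\int dz\,f_{r,z}(x)f_{r,z}(y),\qquad f_{r,z}(x)=f\Big(\frac{x-z}r\Big),\tag{11}
\]
with a smooth, radial, compactly supported $f\ge0$. Let $w_t$ be the part with $r<t$ and $W_t$ the remainder. Both are nonnegative and positive definite. The range and the integral of $w_t$ are of order $t$, and $0\le W_t(0)-W_t(x)\lesssim\min(|x|^2/t^3,1/t)$. We put $\Lambda=\lambda^{-3/5}$, $w=w_\Lambda$ and $W=W_\Lambda$.

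\subsection*{B. The uniform gas}

Each level $(m+\frac12\pm\frac\alpha2)\beta$ of $k$ holds $\beta/2\pi$ electrons per unit area. Fill the levels in increasing order, with alternating spins, up to a density $n\le2$. Let $g_n$ be the resulting density matrix and $e(n)$ the energy of the last level used, with $e(0)$ the lowest level. The kinetic energy density is $j(n)=\int_0^ne$, and
\[
|e(n)-\pi n|\le\beta,\qquad j(n)=\tfrac\pi2n^2+\beta^2J(\pi n/\beta).\tag{12}
\]
Here $J$ has period one, vanishes at zero, and has mean $(2-3\alpha)/24\pi$. The values of $\sigma$ on the disc have probability density $2\sigma$, so $J$ may be replaced by its mean in $\int j(\sigma)$ with negligible error. Elementary integration now shows that Eq.~(6) is equivalent to
\[
E=E_{\rm cl}+\int\big[j(\sigma)-\lambda c_x\sigma^{3/2}\big]-\kappa L/\lambda+\lambda^2\varepsilon_cN+o(\lambda^2L^2),\tag{13}
\]
where $c_x=\frac43\sqrt{2/\pi}$ and $E$ is in the scaled units.

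For spin $s$, the kernel of $g_n$ is a phase times $G_s(x-y)$, with
\[
G_s(x)=\frac\beta{2\pi}\big[L^1_{\nu-1}(t)+\vartheta L_\nu(t)\big]e^{-t/2},\qquad t=\tfrac12\beta|x|^2 .
\]
Here $\nu$ levels are full and one has filling $\vartheta$. The Laguerre polynomials obey $|L_m|\le e^{t/2}$ and $|L_m-L_{m+1}|=t|L^1_m|/(m+1)\le te^{t/2}$. In particular $G_s$ is Lipschitz in $n$ with constant one. Expanding $L^1_{\nu-1}$ in the orthogonal polynomials $L^p_l$ gives
\[
\int_0^\infty t^pe^{-t}(L^1_{\nu-1})^2dt=\sum_{i+l=\nu-1}\Big[\frac{(1-p)_i}{i!}\Big]^2\frac{\Gamma(l+p+1)}{l!}.
\]

For $p=2/5$ the sum is $O(\nu^{3/5})$. The partly filled level contributes $O(\beta)$ to $\int G_s^2$. Therefore
\[
\int_{|x|>r}G_s^2\lesssim r^{-4/5}+\beta.\tag{14}
\]
For $p=-1/2$ we use $[(3/2)_i/i!]^2=\frac4\pi(i+\frac34)+O(\frac1{i+1})$ and $\sum_{l\le m}\Gamma(l+a)/l!=\Gamma(m+a+1)/(a\,m!)$. The sum is then $16\nu^{3/2}/3\pi+O(1)$. Linear interpolation in $\vartheta$, and the difference between the two spin densities, each change the exchange energy by $O(\beta^{3/2})$. Thus
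\[
\tfrac12\sum_s\int G_s^2/|x|=c_xn^{3/2}+O(\beta^{3/2}).\tag{15}
\]

Put $I_w(n)=\frac12\sum_s\int wG_s^2$. We sum Eq.~(14) over dyadic annuli and use $n-\sum_s\int G_s^2=O(\beta)$ and $\Lambda^{-9/5}+\beta/\Lambda=o(\lambda)$. This gives
\[
\begin{gathered}
\int_{|x|\lesssim\Lambda}\frac{|G_s|}{|x|}\lesssim1,\qquad \int w|x|^2|G_s|\lesssim\Lambda^{8/5}=o(1/\lambda),\\
\int_{|x|>\Lambda}\frac{G_s^2}{|x|}=o(\lambda),\qquad I_w(n)+\tfrac12W(0)n=c_xn^{3/2}+o(\lambda).
\end{gathered}\tag{16}
\]

The exchange operator $X_n$, with kernel $w(x-y)g_n(x,y)$, commutes with magnetic translations and rotations. On the level $(m,s)$ it is the number $\int wG_sL_m(t)e^{-t/2}$. Let $\xi(n)=O(1)$ be its value on the last level used. By Eq.~(16) and $|G_\uparrow-G_\downarrow|\le\beta/2\pi$, its value on a level of energy $\varepsilon$ differs from $\xi(n)$ by $o(1/\lambda)(|\varepsilon-e(n)|+\beta)$.

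For $\lambda'=O(\lambda)$, consider $k_n=k-e(n)-\lambda'[X_n-\xi(n)]$. It is negative on the filled levels and positive on the empty ones, except for a bounded number of levels on which it is $o(\beta)$. Let $\chi$ be real with $\int\chi^2=1$, and let $0\le\gamma\le1$. Bounding $k_n$ below by its negative part, we find
\[
\tr(k_n\chi\gamma\chi)\ge j(n)-ne(n)-\lambda'[2I_w(n)-n\xi(n)]-o(\lambda^2).\tag{17}
\]
For $n=0$ there is no error term.

\subsection*{C. The Fermi sea of the dot}

We use coherent states, as in Ref.~[4]. Let $\chi\ge0$ be a smooth radial bump of width $\ell=\lambda^{-3/2}$ with $\int\chi^2=1$, and let $\chi_z$ be its translate. A bar denotes convolution with $\chi^2$. We have $\int\chi_zk\chi_z\,dz=k+\frac12\int|\nabla\chi|^2$, and the last term is $O(\lambda^3)$. Define
\[
n(x)=\sigma(x)+\frac{\delta(x/L)}{\lambda L},\qquad \gamma_0=\int\chi_zg_{n(z)}\chi_z\,dz.\tag{18}
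\]
Here $\delta$ is smooth, neutral and compactly supported in the open unit disc, so that $n-\sigma=O(\lambda^2)$. Then $0\le\gamma_0\le1$, the density of $\gamma_0$ is $\bar n$, and $\tr k\gamma_0=\int j(n)+O(\lambda^3L^2)$.

Lieb's construction [15] provides a mixed $N$-electron state $\Gamma_0$ whose one-body density matrix is $\gamma_0$. Its two-body density matrix is at most the Hartree--Fock expression built from $\gamma_0$, in the operator sense.

Since $|\hat\sigma_1(q)|\lesssim(1+|q|)^{-2}$ and $\ell/L\sim\lambda^{3/2}$,
\[
\Big|\int\sigma(\sigma-\bar\sigma)\Big|+\lambda\int|\sigma-\bar\sigma|+\lambda D(\bar\sigma-\sigma)+\int Y\bar\sigma\lesssim\lambda^{5/2}L^2.\tag{19}
\]
The same holds with two bars.

Write $I_w[\gamma]=\frac12\iint w(x-y)|\gamma(x,y)|^2$. The kernel of $\gamma_0$ differs from $g_{n(x)}(x,y)$ by at most $d(x)+C|x-y|^2\ell^{-2}|G_s|$. Here $d(x)$ is the oscillation of $n$ within a distance of order $\ell$ from $x$, so $d\lesssim\lambda^{3/4}$ and $\int d\lesssim\ell L$. By Eq.~(16),
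\[
I_w[\gamma_0]=\int I_w(n(x))\,dx+o(\lambda L^2).\tag{20}
\]
This also holds with $w$ replaced by $1/|x|$ cut off sharply at $\Lambda$.

Let $\zeta(x)=\min\{1,(|x|-1)_+\}$, and define
\[
U_0(x)=e(\sigma(x))-\zeta(x/L),\quad U=\bar U_0,\quad h=k-U,\quad P=1(h<0),\quad Q=1-P.
\]
Because $U_0=\pi\sigma-\zeta(x/L)+O(\lambda)$, we have $|U|\lesssim1$ and $|\nabla U|\lesssim\lambda^2$. We claim that
\[
\begin{gathered}
1(|h|\le\varepsilon)(x,x)\lesssim\varepsilon\quad(\varepsilon\ge\lambda),\\
\tr1(|h|\le\varepsilon)\lesssim\varepsilon L^2\quad(\lambda\le\varepsilon\le\tfrac12),\qquad\tr P\lesssim L^2.
\end{gathered}\tag{21}
\]

Take a normalized $\psi$ in the range of $1(|h|\le\varepsilon)$. Let $\phi$ be a smooth cutoff of width $1/\varepsilon$ with $\phi(x)=1$, or $\phi\equiv1$ if $\varepsilon\ge1$. With $U$ frozen at $x$, we have $\|(k-U(x))\phi\psi\|\lesssim\varepsilon+\lambda^2/\varepsilon\lesssim\varepsilon$. Summation over Landau levels gives $\|(k-U(x)-i\varepsilon)^{-1}\delta_x\|^2\lesssim1/\varepsilon$, since $\beta\lesssim\varepsilon$. Hence $|\psi(x)|^2\lesssim\varepsilon$, which is the first claim.

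For $|x|\ge3L$ we have $U=e(0)-1$. A state of energy at most $\frac12$ therefore has a fixed fraction of its weight in $|x|\le3L$. The trace bounds follow by integrating the first claim over this disc.

We also note that $\|Pp_A\delta_x\|\lesssim1$. Indeed, $(k+1)^{3/2}P$ is bounded because $U$ and $\nabla U$ are, and $\|(k+1)^{-3/2}p_A\delta_x\|\lesssim1$ by a sum over levels.

Now integrate Eq.~(17) over $z$, with $\chi=\chi_z$ and $n=\sigma(z)$. Write $\xi$ for $\xi(\sigma(z))$ and $X=\int\chi_zX_{\sigma(z)}\chi_z\,dz$. For $0\le\gamma\le1$ with $\tr\gamma\lesssim L^2$,
\[
\tr[h-\lambda'(X-\bar\xi)]\gamma\ge\int\big\{j(\sigma)-U_0\sigma-\lambda'[2I_w(\sigma)-\xi\sigma]\big\}-o(\lambda^2L^2).\tag{22}
\]
By Eqs.~(12) and (19), $\tr h\gamma_0=\int[j(\sigma)-U_0\sigma]$ up to a negligible error. Taking $\gamma=P$ and $\lambda'=0$ in Eq.~(22), we conclude that
\[
K_0\equiv\tr h(\gamma_0-P)=o(\lambda^2L^2).\tag{23}
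\]

\subsection*{D. Particles and holes}

From now on the argument of a field operator includes spin. The operators $u(x)=a(Q\delta_x)$ and $v(x)=a^*(P\delta_x)$ annihilate a particle and a hole. Their vacuum is the Fermi sea $P$, and $a(x)=u(x)+v^*(x)$. The excitation energy is $K=\sum_ih_i-\tr hP\ge0$.

For a state $\Psi$ with density matrix $\gamma$, put
\[
\Kb=\av K+\lambda^2L^2,\qquad\rho_{\rm ex}(x)=\|u(x)\Psi\|^2+\|v(x)\Psi\|^2,\qquad N_{\rm ex}=\int\rho_{\rm ex}.
\]
For a mixed state, $\|O\Psi\|^2$ means $\av{O^*O}$.

Let $\varepsilon_j=2^j\lambda$. Split $u$ and $v$ into the shells $|h|\le\varepsilon_0$ and $\varepsilon_{j-1}<|h|\le\varepsilon_j$, and let $N_j$ be the number of excitations in shell $j$. Holes occur only for $\varepsilon_j\lesssim1$. With $\varepsilon_j'=\min(\varepsilon_j,1)$, Eq.~(21) gives
\[
\begin{gathered}
\|u_{\le j}(x)\|^2\lesssim\varepsilon_j,\qquad\|v_{\le j}(x)\|^2\lesssim\varepsilon_j',\qquad\int\|v_{\le j}(x)\|^2dx\lesssim\varepsilon_j'L^2,\\
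\sum_j\varepsilon_jN_j\lesssim\Kb,\qquad N_{\rm ex}\lesssim\Kb/\lambda .
\end{gathered}\tag{24}
\]

Annihilation operators anticommute. In any product of them we can let the one in the highest shell act on $\Psi$ and bound the others by Eq.~(24). We call this the \emph{shell rule}. Related kinetic bounds on pair operators appear in Ref.~[7]. For two factors the rule gives, uniformly in $y$,
\[
\int\|v(x)u(x+y)\Psi\|^2dx\lesssim\Big(\sum_j\sqrt{\varepsilon_j'N_j}\Big)^2\lesssim\Kb\ln(1/\lambda).\tag{25}
\]
The logarithm counts the shells below energy one.

Next we use Rumin's argument [16]. Energies below $\varepsilon$ contribute at most $C\sqrt{\varepsilon+\lambda}$ to $\sqrt{\rho_{\rm ex}(x)}$. Hence
\[
\av K\ge\int_0^\infty d\varepsilon\int\big(\sqrt{\rho_{\rm ex}}-C\sqrt{\varepsilon+\lambda}\big)_+^2dx .
\]
Together with $\lambda N_{\rm ex}\lesssim\Kb$, this gives $\int\rho_{\rm ex}^2\lesssim\Kb$. The kernel of $\gamma-P$ is a sum of expectations of $u^*u$, $v^*v$, $vu$ and $u^*v^*$, so
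\[
\int|(\gamma-P)(x,x+y)|^2dx\lesssim\Kb\ln(1/\lambda).\tag{26}
\]

Finally, in the state $\Gamma_0$ we have $P(x,x)=\|v\Psi\|^2+\|v^*\Psi\|^2\le2\bar n+2\rho_{\rm ex}$. For fixed small $\tau>0$ and large $N$, Eqs.~(23) and (24) therefore imply
\[
\int_{|x|>(1-2\tau)L}P(x,x)\,dx\le C\tau L^2.\tag{27}
\]

\subsection*{E. Reduction of the interaction}

The density operator is $P(x,x)+(u^*u-v^*v)+(vu+u^*v^*)$. Let $V_4[w]$ be the normal-ordered quartic part of $\sum_{i<j}w(x_i-x_j)$. Its term with four annihilation operators is
\[
T[w]=\tfrac12\iint w(x-y)\,v(x)u(x)v(y)u(y).
\]
Fix a large $M$ and a small $\tau$. Let $0\le F\le1$ be smooth, equal to one for $\tau\le|\varepsilon|\le1/\tau$, and zero outside $\tau/2<|\varepsilon|<2/\tau$. We obtain $T_\tau$ from $T[w_M]$ by inserting $F(h)$ into all four orbitals and restricting $x,y$ to the disc of radius $(1-\tau)L$. We show that
\[
\lambda\av{V_4[w]}\ge\lambda\av{T_\tau+T_\tau^*}-\big[CM^{-1/4}+C_M\sqrt\tau\ln(1/\tau)+o(1)\big]\Kb,\tag{28}
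\]
with $C$ independent of $M,\tau$ and $C_M$ independent of $\tau$. We shall use $\lambda L\sqrt\Kb\le\Kb$ repeatedly.

\smallskip\noindent{\it (i) Scales $M<r<\Lambda$.}
For $f=f_{r,z}$ put $b=\int fvu$ and $d=\int f(u^*u-v^*v)$. The contribution of $f$ to $V_4$ is one half of
\[
:\!(b+b^*+d)^2\!:\ =b^2+b^{*2}-2b^*b+(d+2b)^*(d+2b)-(d^2-:\!d^2\!:).
\]
We drop the positive term. The last bracket is at most $\int f^2(u^*u+v^*v)$, so its expectation integrates over $z$ to $O(r^2N_{\rm ex})$. By Eq.~(25), $\int\av{b^*b}\,dz\lesssim r^4\Kb\ln(1/\lambda)$.

To treat $b^2$ we need the Hilbert--Schmidt norm of $QfP$. Split $P$ at $|h|=\varepsilon$. Use Eq.~(21) for the part near zero, and for the rest use $[h,f]$, whose matrix elements carry an energy difference of at least $\varepsilon$. With $\varepsilon=r^{-2/3}$,
\[
\int\|QfP\|_2^2\,dz\lesssim r^2\varepsilon L^2+\varepsilon^{-2}\int\|[h,f]P\|_2^2\,dz\lesssim r^{4/3}L^2 .
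\]
Also $\|b^*\Psi\|\le\|b\Psi\|+\|QfP\|_2$, because $[b,b^*]\le\|QfP\|_2^2$.

Write $b=b_1+b_2$, where $b_2$ has both operators in shells with $\varepsilon_j\le r^{-2}$ (there may be none). Then $b^2=(b+b_2)b_1+b_2^2$. Only $O(\ln r)$ shells below energy one remain, and the shell rule gives
\[
\int\|b_1\Psi\|^2dz\lesssim r^4\Kb\ln r,\quad\int\|b_2\|^2dz\lesssim L^2,\quad\int|\av{b_2^2}|\,dz\lesssim r^2L\sqrt\Kb .
\]
By the Schwarz inequality,
\[
\int|\av{b^2}|\,dz\lesssim r^4\Kb\ln r+r^{8/3}L\sqrt{\Kb\ln r}.
\]
Multiply these bounds by $\lambda r^{-4}$ and integrate over $r$. The total loss is at most $C[M^{-1/4}+\lambda\Lambda\ln(1/\lambda)]\Kb$, and $\lambda\Lambda=\lambda^{2/5}$.

\smallskip\noindent{\it (ii) High energies.}
Let $b(y)=\int w_M(x-y)v(x)u(x)\,dx$, and let $b_j(y)$ be its part with $u$ in shell $j$. For $\varepsilon_j\ge1$ we claim
\[
\|b_j(y)\|\le C_M,\qquad\int\|b_j(y)\Psi\|^2dy\le C_MN_j/\varepsilon_j.\tag{29}
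\]
Put $t=\varepsilon_j^{-1/2}$. The part $w_t$ of $w_M$ satisfies Eq.~(29) because its integral is $O(t)$. For $\phi=w_M-w_t$, the $L^1$ norms of $\phi$, $\nabla\phi$ and $\Delta\phi$ are at most $C_M/t$. With $Q_j$ the projection onto the shell,
\[
P\phi Q_j=\big(Ph\,\phi+iPp_A\cdot\nabla\phi-\tfrac12P\Delta\phi\big)h^{-1}Q_j .
\]
Each term has the original form, with a bounded hole operator (Subsection C) and an extra factor of order $1/\varepsilon_j$. Since $1/(t\varepsilon_j)=t$, Eq.~(29) follows. It remains true when $F(h)$ is inserted.

\smallskip\noindent{\it (iii) Terms of $V_4[w_M]$ other than $T+T^*$.}
The terms $u^*u^*uu$ and $v^*v^*vv$ are positive because $w_M\ge0$. The term $(vu)^*vu$ is positive because $w_M$ is positive definite. The negative term $-\iint w_M\|v(y)u(x)\Psi\|^2$ is controlled by Eq.~(25).

There remains $\int[u^*(y)b(y)u(y)-v^*(y)b(y)v(y)]\,dy$ and its adjoint. Let the creation operator act to the left, which gives a factor $\sqrt{N_{\rm ex}}$. The other three operators, applied to $\Psi$, have $L^2(dy)$ norm at most $C_M\sqrt{\Kb\ln(1/\lambda)}$. This follows from Eq.~(25) for the hole term, and for the particle term when both particle shells lie below one.

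Otherwise let $j$ be the higher particle shell. If it belongs to $b(y)$, Eqs.~(24) and (29) give $C_M\sqrt{N_j}$. If it belongs to $u(y)$, they give $C_M(1+\ln\varepsilon_j)\sqrt{N_j}$. Both sum to $O(\sqrt\Kb)$. Since $N_{\rm ex}\lesssim\Kb/\lambda$, the total loss after multiplication by $\lambda$ is $o(1)\Kb$.

\smallskip\noindent{\it (iv) The cutoffs in $T_\tau$.}
Sort the terms of $T[w_M]$ by their highest shell $j$. For $\varepsilon_j>1/\tau$, Eqs.~(24) and (29) bound their expectation by $C_ML\sqrt{\Kb/\varepsilon_j}$, with or without $F$. These bounds sum to $C_ML\sqrt{\tau\Kb}$.

For $\varepsilon_j\le1/\tau$, apply the shell rule and take one hole operator in $L^2(dx)$. This gives $C_M\varepsilon_j'\sqrt{\varepsilon_j}\,L\sqrt{N_j}$. A term removed by $F$ contains an orbital of energy below $\tau$, so one of the three norms may be replaced by $C\sqrt\tau$. The bound becomes $C_ML\sqrt{\tau\varepsilon_j'\Kb}$.

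Once $F$ is inserted, only $\varepsilon_j\lesssim1/\tau$ occurs. The same bound then holds for the terms removed by the spatial restriction, by Eq.~(27). Summing over $j$,
\[
|\av{T[w_M]-T_\tau}|\le C_M\sqrt\tau\ln(1/\tau)\,L\sqrt\Kb .
\]
This completes the proof of Eq.~(28).

\subsection*{F. The second-order energy}

We remove $T_\tau$ by a unitary transformation with a quartic generator, a device used for the dilute gas in Ref.~[9]. Let $T_\tau(t)$ be $T_\tau$ with $e^{-t|h|}$ inserted into each orbital, and put
\[
S=\int_0^\infty[T_\tau(t)-T_\tau(t)^*]\,dt,\qquad[K,S]=-T_\tau-T_\tau^* .\tag{30}
\]
The operator $S$ is anti-Hermitian and conserves the number of electrons.

For $G\in C_c^\infty(\mathbb R)$, the norm of $G(h)$ between unit squares decays faster than any power of their distance [17]. The constants are independent of $A$ and involve finitely many derivatives of $G$. By the diamagnetic inequality, $(h+C)^{-1}\delta_x$ is square integrable and decays exponentially. Hence each orbital $G(h)\delta_x$ decays faster than any power of the distance from $x$. The orbitals of $T_\tau(t)$ also decay exponentially in $t$.

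Every term in a commutator of even monomials contains the overlap of two orbitals. A single or double commutator $O$ of $T_\tau+T_\tau^*$ with $S$ is therefore an integral over connected clusters of points attached to the disc, and $\|O\|\lesssim L^2$. After normal ordering, each nonconstant term has an annihilation operator on the right or a creation operator on the left. The Schwarz inequality then gives
\[
\big|\av O-\av O_{\rm vac}\big|\lesssim L\sqrt{N_{\rm ex}}.\tag{31}
\]

For $M'\ge M$ define
\[
\mathcal E=\av{T_\tau K^{-1}T_\tau^*}_{\rm vac},\qquad\mathcal E'=\operatorname{Re}\av{T[w_{M'}]K^{-1}T_\tau^*}_{\rm vac}.
\]
The vacuum expectation of $[T_\tau+T_\tau^*,S]$ is $-2\mathcal E$. For $\lambda'=O(\lambda)$, Taylor's formula and Eq.~(30) give
\[
e^{-\lambda'S}[K+\lambda'(T_\tau+T_\tau^*)]e^{\lambda'S}=K+\tfrac12\lambda'^2[T_\tau+T_\tau^*,S]+O(\lambda^3L^2).
\]
We apply Eq.~(31) and note that $\lambda^2L\sqrt{N_{\rm ex}}\lesssim\sqrt\lambda\,\Kb$. This error is absorbed by $K$, so
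\[
K+\lambda'(T_\tau+T_\tau^*)\ge-\lambda'^2\mathcal E-o(\lambda^2L^2).\tag{32}
\]

To evaluate $\mathcal E$ and $\mathcal E'$, write $K^{-1}=\int_0^\infty e^{-tK}dt$ and use Wick's rule. Each becomes a gauge-invariant integral of two potentials and four rapidly decaying kernels $G(h)(x,y)$. Fix one point at $Lx_0$, with $|x_0|<1-\tau$, and move it to the origin by a magnetic translation. Then $A\to0$ and $U\to\pi\sigma_1(x_0)$ locally uniformly.

By the Feynman--Kac--It\^o formula, $(h+C)^{-1}$ converges strongly and $(h+C)^{-1}\delta_y$ converges in $L^2$. The kernels thus tend to those of the uniform gas of density $\sigma_1(x_0)$ in zero field. By dominated convergence, $\mathcal E/L^2$ and $\mathcal E'/L^2$ tend to the integral over $x_0$ of the right side of Eq.~(7), with the cut-off potentials and the factors $F$ inserted. Since $0\le\hat w_M(q)\le\mathsf v_q$, dominated convergence applies again:
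\[
\mathcal E/N\to-\varepsilon_c,\qquad\mathcal E'/N\to-\varepsilon_c,\tag{33}
\]
when $N\to\infty$, $M'\to\infty$, $\tau\to0$ and $M\to\infty$, in this order.

\subsection*{G. The lower bound}

Let $\Psi$ be a ground state, with density matrix $\gamma$ and density $\rho$. Take $\delta=0$ in Eq.~(18), so that $X$ has the kernel $w\gamma_0$.

Since $W$ is positive definite, its expectation is at least its direct term minus $NW(0)/2$. By Wick's theorem, the expectation of $\sum_{i<j}w$ is its direct term minus $I_w[\gamma]$ plus $\av{V_4[w]}$, up to terms quadratic in $\gamma-P$. Also
\[
I_w[\gamma]=\tr X\gamma-I_w[\gamma_0]+I_w[\gamma-\gamma_0].
\]
By Eqs.~(23) and (26), all the quadratic terms together cost $O(\lambda\Lambda\ln(1/\lambda))\Kb=o(1)\Kb$. With Eq.~(9),
\[
\begin{aligned}
E\ge{}&E_{\rm cl}+\int Y\rho+\lambda D(\rho-\sigma)+\tr(k-\lambda X)\gamma\\
&+\lambda I_w[\gamma_0]-\tfrac12\lambda NW(0)+\lambda\av{V_4[w]}-o(1)\Kb .
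\end{aligned}
\]

Fix $0<\eta<\frac14$, put $\Phi=U-\lambda\bar\xi$, and write
\[
k-\lambda X=(1-\eta)h+\eta\big[h-(\lambda/\eta)(X-\bar\xi)\big]+\Phi .
\]
In the first term use $\tr h\gamma=\av K+\tr hP$ and apply Eq.~(22) to $P$. In the second apply Eq.~(22) to $\gamma$. By Eq.~(19), $\int(U_0-\lambda\xi)\sigma$ differs negligibly from $\int\Phi\sigma$. Using Eqs.~(16) and (20), we obtain
\[
\begin{aligned}
E\ge{}&E_{\rm cl}+\int\big[j(\sigma)-\lambda c_x\sigma^{3/2}\big]+\Big\{\int Y\rho+\lambda D(\rho-\sigma)+\int\Phi(\rho-\sigma)\Big\}\\
&+\Big\{(1-\eta)\av K+\lambda\av{V_4[w]}-o(1)\Kb\Big\}.
\end{aligned}\tag{34}
\]

Consider the first brace. Let $Y_0$ be smooth, zero near the closed unit disc, and equal to $1+\pi/2$ near infinity. Since $\lambda L\to\infty$, we have $Y(x)\ge Y_0(x/L)$ for large $N$. The function $\varphi=\pi(\sigma_1-\frac12)-\zeta+Y_0$ has compact support.

Up to a constant, which is immaterial because $\rho-\sigma$ is neutral, $\Phi(x)+Y_0(x/L)$ equals $\varphi(x/L)$ plus a remainder whose squared norm $\|\cdot\|_*^2$ is $o(L)$. Indeed, the smoothing of $\pi\sigma-\zeta(x/L)$ contributes $o(L)$ by scaling. The rest is the smoothing of a function of size $O(\lambda)$ on the disc, and contributes $O(\lambda^2L^2/\ell)=o(L)$. The first brace is therefore at least $-(L/\lambda)[\|\varphi\|_*^2+o(1)]$.

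The difference $\varphi_*-\varphi$ vanishes on the unit disc. By dilation, truncation and mollification, it is a limit in $\|\cdot\|_*$ of smooth functions with compact support outside the closed disc. We can thus choose $Y_0$ so that $\|\varphi\|_*^2$ is as close to $\kappa$ as we wish.

In the second brace choose $M$ large and then $\tau$ small, so that the losses, including that of Eq.~(28), total at most $\eta\Kb$. By Eq.~(32) with $\lambda'=\lambda/(1-2\eta)$, this brace is at least
\[
-\lambda^2\mathcal E/(1-2\eta)-\eta\lambda^2L^2-o(\lambda^2L^2).
\]
Using Eq.~(33) and letting $\eta\to0$ proves the lower bound in Eq.~(13).

\subsection*{H. The upper bound}

The energy of $\Gamma_0$ is at most the Hartree--Fock energy of $\gamma_0$. Keep only distances below $\Lambda$ in the exchange term. Equations (9), (12), (15), (16), (19) and (20) then give
\[
\av H_{\Gamma_0}\le E_{\rm cl}+\int\big[j(\sigma)-\lambda c_x\sigma^{3/2}\big]+\frac L\lambda\Big[D(\delta)+\pi\!\int\sigma_1\delta\Big]+o(\lambda^2L^2).\tag{35}
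\]
By contracting and mollifying the minimizer in Eq.~(10), we can bring the last bracket as close to $-\kappa$ as we wish.

Our trial state is $e^{\lambda S}\Gamma_0e^{-\lambda S}$. Up to a constant,
\[
H=K+\sum_iZ(x_i)+\frac\lambda2\int_{M'}^\infty\frac{dr}{r^4}\int\mathcal N_{r,z}^2\,dz+\lambda\sum_{i<j}w_{M'}(x_i-x_j),
\]
where $Z=U+V+\lambda W_{M'}*\bar n$ and $\mathcal N_{r,z}=\sum_if_{r,z}(x_i)-\int f_{r,z}\bar n$. We estimate the change of each term under the transformation. Expectations and the symbol $\Psi$ now refer to $\Gamma_0$, for which $N_{\rm ex}\lesssim\lambda L^2$.

\smallskip\noindent{\it (i) The operator $K$.}
The orbitals of $T_\tau$ have $|h|\ge\tau/2$, so $|\av{T_\tau}|\lesssim L\sqrt{K_0}=o(\lambda L^2)$. By Eqs.~(30) and (31), $\av K$ increases by $\lambda^2\mathcal E$ plus a negligible amount.

\smallskip\noindent{\it (ii) The potential $Z$.}
The function $V+\lambda\sigma*|x|^{-1}$ is constant on the disc, and smoothing a quadratic function only adds a constant. The terms containing $U$, $\delta$ and $w_{M'}$ have gradients $O(\lambda^2)$ away from the edge. Hence $|\nabla Z|\lesssim\lambda^2$ for $|x|\le(1-\tau/2)L$. Elsewhere $Z$ is polynomially bounded in $x$ and $1/\lambda$.

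Each monomial of $S$, located at a point $x$, conserves the electron number. Its commutator with $\sum_iZ(x_i)$ thus involves only $Z-Z(x)$, acting on rapidly decaying orbitals. It follows that $\|[\sum_iZ(x_i),S]\|\lesssim\lambda^2L^2$, and the change is $O(\lambda^3L^2)$.

\smallskip\noindent{\it (iii) Long wavelengths.}
The same argument gives
\[
\|[\mathcal N_{r,z},S]\|\lesssim\int_{|x|\le L}\frac{dx}{r(1+|x-z|/r)^3},\qquad\int\|[\mathcal N_{r,z},S]\|^2dz\lesssim r^2L^2 .
\]
The two-body density of $\Gamma_0$ is at most $\bar n(x)\bar n(y)$, so $\int\av{\mathcal N_{r,z}^2}\,dz\lesssim r^2L^2$. By the Schwarz inequality, $\int\av{\mathcal N_{r,z}^2}\,dz$ changes by $O(\lambda r^2L^2)$. The energy changes by at most $C_{M,\tau}\lambda^2L^2/M'$.

\smallskip\noindent{\it (iv) The short-range interaction.}
Let $F_1\in C_c^\infty(\mathbb R)$, $0\le F_1\le1$, equal one on the spectrum of $h$ below $2/\tau$. Split $a(x)=a_1(x)+a_2(x)$, with $a_1(x)=a(F_1(h)\delta_x)$. The operator $a_2$ commutes with $S$. The bounded operator $a_1(x)$ changes by $O(\lambda)$ in norm, and this change decays rapidly outside the disc.

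The function $\rho_2(x)=\|a_2(x)\Psi\|^2$ is bounded, and $\int\rho_2\lesssim K_0$. The two-body bound for $\Gamma_0$ gives $\|a_2(x)a_2(y)\Psi\|^2\le\rho_2(x)\rho_2(y)$. In the change of $\frac12\iint w_{M'}\|a(x)a(y)\Psi\|^2$, the terms containing $a_2$ are therefore $O(\lambda L\sqrt{K_0})=o(\lambda L^2)$.

The remaining interaction is built from the localized orbitals of $a_1$. Its single and double commutators with $S$ have norm $O(L^2)$ and obey Eq.~(31), as in Subsection F. The single commutator has vacuum expectation $-2\mathcal E'$. The energy thus changes by $-2\lambda^2\mathcal E'$ plus a negligible amount.

\smallskip
Altogether,
\[
E\le\av H_{\Gamma_0}+\lambda^2(\mathcal E-2\mathcal E')+C_{M,\tau}\lambda^2L^2/M'+o(\lambda^2L^2).
\]
Equations (33) and (35) now give the upper bound in Eq.~(13). This completes the proof of the Theorem. $\square$

\smallskip
The state $\Gamma_0$ also shows that Eq.~(5) is asymptotically exact in every field. For all $\beta$ we have $j(n)\le ne(0)+\pi n^2$. Take $\delta=0$, drop the exchange term, and use Eqs.~(9) and (19). In the original units this gives
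\[
E\le\tfrac12N(1-\alpha)B+\tfrac35\omega^2R^2N+O(N^{4/3}).
\]
Since $\omega^{2/3}c_N=\frac35\omega^2R^2N-O(N^{7/6})$, the error of Eq.~(5) at $\omega_1=0$ is $O(N^{4/3})$, uniformly in $B\ge0$.

\section*{IV. Numerical Results}

All numbers below are direct evaluations of closed formulas or are quoted from Ref.~[1]. With numerical coefficients, Eq.~(6) reads
\[
\begin{aligned}
E\approx{}&1.0624\,\omega^{2/3}N^{5/3}+0.3177\,\omega^{4/3}N^{4/3}-0.4735\,\omega^{2/3}N^{7/6}\\
&-(0.1925+0.1087\,\omega^2)N+0.0738\,(2-3\alpha)B^2\omega^{-4/3}N^{2/3}.
\end{aligned}
\]
At fixed $B$, the bound of Ref.~[1] is asymptotic to its classical two-body minimum, $\frac34\omega^{2/3}N^{5/3}$. This is $70.6\%$ of the first term.

For $\alpha=0$ the magnetic term is $B^2/12\pi$ per unit area, twice the smooth Landau term of a free gas at fixed chemical potential. The reason is that in the dot the Coulomb force fixes the local density instead.

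For the GaAs dot of Ref.~[1] at $20$~T, Eq.~(5) with $\omega_1=0$ becomes
\[
E\ge(0.457+17.024\,N+5.746\,c_N)\ {\rm meV}.
\]
It holds in every spin sector, including the polarized one treated there. Table I shows that the bound of Ref.~[1] is the better one at $N=4$. Equation (5) is better for each larger $N$ listed, by about $20\%$ at $N=50$.

\section*{V. Summary and Conclusion}

We have determined the ground-state energy of a large parabolic QD with an error that vanishes per electron, for cyclotron frequencies up to order $N^{1/6}$. The term of order $N$ consists of the correlation energy of the dense uniform gas, a screening energy of the finite disc, and a magnetic energy. Each is given in closed form.

The proof gives no rate for the remainder in Eq.~(6), so that formula is not a certified bound at a given $N$. It also does not cover stronger fields, such as the quantum Hall regime $B\sim N^{1/3}$. In those cases Eq.~(5) still applies. It is rigorous for every $N$ and $B$, and it is exact to leading order at large $N$.

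\bigskip
\noindent Table I. Lower bounds in meV for $m^*=0.067m_e$, $\epsilon=12.4$, $\hbar\omega=4$~meV, $|g^*|=0.44$ and a field of $20$~T. The entries for Ref.~[1] come from its Table II for $N\le6$, and from its large-field approximation, Eq.~(20) there, for $N\ge10$.

\begin{center}
\begin{tabular}{lllllll}
\hline\hline
$N$&4&5&6&10&20&50\\ \hline
$c_N$&5.726&9.124&13.171&35.24&125.50&631.9\\
Ref.~[1]&102.2&137.4&175.6&353.8&950.8&3734\\
Eq.~(5)&101.5&138.0&178.3&373.2&1062&4482\\ \hline\hline
\end{tabular}
\end{center}

\begin{center}{\bf References}\end{center}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[1] Y. E. Kim and A. L. Zubarev, arXiv:cond-mat/0109130 (2001).

[2] R. L. Hall and H. R. Post, Proc. Phys. Soc. {\bf 90}, 381 (1967).

[3] D. Van Neck, Y. Dewulf and M. Waroquier, arXiv:nucl-th/0102061 (2001).

[4] E. H. Lieb, J. P. Solovej and J. Yngvason, Phys. Rev. B {\bf 51}, 10646 (1995).

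[5] H. Kunz and R. Rueedi, arXiv:0912.4463 (2009).

[6] V. Bach, Commun. Math. Phys. {\bf 147}, 527 (1992); G. M. Graf and J. P. Solovej, Rev. Math. Phys. {\bf 6}, 977 (1994).

[7] C. Hainzl, M. Porta and F. Rexze, arXiv:1806.11411 (2018); M. R. Christiansen, C. Hainzl and P. T. Nam, arXiv:2405.01386 (2024).

[8] G. Casadei and S. Lill, arXiv:2601.00750 (2026).

[9] M. Falconi, E. L. Giacomelli, C. Hainzl and M. Porta, Ann. Henri Poincar\'e {\bf 22}, 2283 (2021).

[10] N. Benedikter, S. Lill, M. Porta and B. Schlein, arXiv:2610.25262 (2026); Y. Chen, Y. Ma and Z. Zhao, arXiv:2612.34140 (2026).

[11] E. H. Lieb and H. Narnhofer, J. Stat. Phys. {\bf 12}, 291 (1975).

[12] O. D. Kellogg, {\it Foundations of Potential Theory} (Springer, Berlin, 1929); C. Hunter, Mon. Not. R. Astron. Soc. {\bf 126}, 299 (1963).

[13] A. K. Rajagopal and J. C. Kimball, Phys. Rev. B {\bf 15}, 2819 (1977); A. Isihara and L. Ioriatti, Phys. Rev. B {\bf 22}, 214 (1980); P.-F. Loos and P. M. W. Gill, Phys. Rev. B {\bf 83}, 233102 (2011).

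[14] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. {\bf 2}, 119 (1986).

[15] E. H. Lieb, Phys. Rev. Lett. {\bf 46}, 457 (1981).

[16] M. Rumin, Duke Math. J. {\bf 160}, 567 (2011); R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. {\bf 162}, 435 (2013).

[17] F. Germinet and A. Klein, Proc. Amer. Math. Soc. {\bf 131}, 911 (2003).

\endgroup
\end{document}
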